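# On Paths to (Coalitional) Exchange-Stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a matching market with property rights, two agents may swap partners if both gain. A matching that admits no such swap is *exchange-stable*. Chen, Chmurovic, Jogl, and Sorge [SAGT 2021] asked whether it is in NP to decide if a given matching can reach an exchange-stable one. We show that this problem is PSPACE-complete and that $2^{\Omega(n)}$ swaps may be needed. It is even PSPACE-hard to distinguish marriage markets in which every swap sequence from every matching terminates from those in which a given matching can never become exchange-stable.

If coalitions of any size may trade, then reaching stability remains PSPACE-complete, both from one matching and from all matchings, whereas guaranteed convergence can be decided in polynomial time. Finally, reachability by swaps is PSPACE-complete even if the preferences are complete, strict, single-peaked and single-crossing, with only three distinct lists on each side.

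## 1 Introduction

Alcalde [2] proposed exchange-stability for markets in which a matching confers property rights. A person who holds a bed in a double room cannot simply leave with a preferred roommate, but can swap beds with someone else. If there is no clearinghouse, then the concept predicts an outcome only if such swaps come to an end. This raises three questions about a market.

1. Can a given matching reach an exchange-stable one?
2. Can every matching reach an exchange-stable one?
3. Does every sequence of swaps terminate?

The second property says that randomly chosen swaps converge with probability one. For classical stability, Roth and Vande Vate [15] proved its analogue in every marriage market. The third property says that the swaps admit a potential function.

For exchange-stability, all three properties can fail, even if an exchange-stable matching exists [8]. Chen, Chmurovic, Jogl, and Sorge [8] showed that the first question is W[1]-hard when parameterized by the number of swaps. They left open whether polynomially many swaps suffice and whether the unbounded problem is in NP.

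**Our contributions.** We determine the complexity of all three questions, both for swaps and for trades within arbitrary coalitions. For complete and strict preferences, the results are as follows.

| | Swaps | Trades by coalitions |
|---|---|---|
| A given matching can reach stability | PSPACE-complete (Cor. 1) | PSPACE-complete (Thm. 3) |
| Every matching can reach stability | PSPACE-complete (Cor. 1) | PSPACE-complete (Thm. 3) |
| Every sequence terminates | PSPACE-complete (Cor. 1) | in P (Thm. 2) |

The left column also holds for lists of bounded length and for roommates. Hence, unless NP = PSPACE, there is no efficiently verifiable characterization of the markets in which decentralized swaps converge.

The main difficulty in the last two rows is that a reduction must control all $n!$ matchings, most of which encode nothing. For swaps, we build a market in which any cycle of swaps, among any matchings, unfolds into a tiling of the plane.

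Chen et al. also asked whether single-peaked or single-crossing preferences make exchange-stability tractable. For reachability, we show that they do not: the problem stays PSPACE-complete for one-dimensional Euclidean preferences with three distinct lists per side (Theorem 4).

**Related work.** Deciding whether an exchange-stable matching exists is NP-complete [6], and the same holds for the coalitional notion [8]. Brandt and Wilczynski [5] study several swap dynamics, including ours, and the complexity of reaching Pareto-optimal outcomes. Among other things, they obtain convergence for globally ranked preferences [1, 14]. For Knuth's divorces [12], which resolve classical blocking pairs, Chen [7] proved that reaching stability is NP-hard.

PSPACE-completeness is known for transforming one perfect matching into another by flipping four-cycles [4], and for the related exchange of objects under dichotomous preferences [11]. In these problems all moves are reversible and a target matching is prescribed. Mirrokni and Skopalik [13] prove PSPACE-completeness results for Nash dynamics in several classes of games.

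We use two standard devices: encoding computations by tiles [3], and restarting a machine with a clock (see, e.g., [9]). The edge reversals in Section 5 are in the spirit of constraint logic [10].

**Organization.** Section 2 defines the problems. Section 3 treats swaps, Section 4 treats coalitions, and Section 5 treats preferences on a line.

## 2 Basic Definitions and Observations

A *profile* $\mathcal P$ consists of $n$ men and $n$ women. Each agent has a strict preference list of acceptable agents from the other side, and acceptability is symmetric. The profile is *complete* if every man and every woman are mutually acceptable. Unless stated otherwise, a *matching* is a perfect matching of acceptable couples. We write $M(x)$ for the partner of $x$.

Agent $x$ *envies* $y$ if $x$ prefers $M(y)$ to $M(x)$. An *exchange-blocking coalition* is a cyclic sequence of at least two distinct agents, each of whom envies the next. Its members belong to the same side. In the corresponding *trade*, each member receives the partner of the next member. A coalition of size two is an *exchange-blocking pair*, and its trade is a *swap*. A matching is *exchange-stable* if it admits no swap, and *coalitional exchange-stable* if it admits no trade.

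**Example 1.** Consider the lists
$$m_1\colon w_1\succ w_2,\qquad m_2\colon w_2\succ w_1,\qquad w_1\colon m_2\succ m_1,\qquad w_2\colon m_1\succ m_2 .$$
In one of the two matchings the women swap, and in the other the men swap back.

**Central problem definitions.**

> **Swap Path**
> **Input:** A profile $\mathcal P$ and a matching $M_0$.
> **Question:** Does some sequence of swaps lead from $M_0$ to an exchange-stable matching?

This is Path to Exchange-Stable Marriage [8] without the bound on the number of swaps.

> **Universal Swap Path**
> **Input:** A profile $\mathcal P$.
> **Question:** Can every matching reach an exchange-stable matching by swaps?

> **Swap Convergence**
> **Input:** A profile $\mathcal P$.
> **Question:** Is every sequence of swaps, from every matching, finite?

We define **Trade Path**, **Universal Trade Path** and **Trade Convergence** in the same way, with trades and coalitional exchange-stability.

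**Observation 1.** *All six problems are in PSPACE.*

*Proof.* One can test in polynomial time whether a matching arises from another by a swap or a trade. By Savitch's theorem, reachability between two matchings is thus in PSPACE. Each question can be answered by enumerating pairs of matchings. ∎

Fix a numbering of the agents by positive integers. The *completion* of $\mathcal P$ appends the unacceptable agents of the other side to each list, in increasing order of their numbers. The *roommates completion* appends all missing agents of both sides in this order; there we consider only swaps. We call the newly acceptable couples *bad*.

**Lemma 1.** *In either completion, a matching without bad couples admits exactly the same moves as in $\mathcal P$. Moreover, a sequence of moves that returns to its initial matching neither creates nor dissolves a bad couple.*

*Proof.* An agent in an originally acceptable couple prefers only originally acceptable partners. This gives the first statement.

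Let the weight of a bad couple be the sum of its two numbers, and give all other couples weight zero. A move replaces the couple of each member by one of no larger weight. The weight strictly decreases if the old couple is bad. This gives the second statement. ∎

## 3 Deciding Convergence of Swaps is PSPACE-complete

### 3.1 Tile systems

**Definition 1.** A *tile system* of period $p\ge 15$ consists of disjoint finite *layers* $V_j$ of *tiles*, for $j\in\mathbb Z_p$, and two relations:

- $u\to v$, which holds only for pairs with $u\in V_j$ and $v\in V_{j+1}$;
- $t\Rightarrow v$ (read "$t$ *permits* $v$"), which holds only for pairs with $t\in V_{j+3}$ and $v\in V_j$.

For all $u$ and $t$, there is at most one $v$ with $u\to v$ and $t\Rightarrow v$.

Put $k=p-3$. The system comes with a *start word* $s_0\to\dots\to s_k$ such that $s_j\in V_j$ and $s_0\Rightarrow s_k$. Its *run* extends this word for as long as possible: for $j>k$, the tile $s_j$ is given by
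$$s_{j-1}\to s_j\quad\text{and}\quad s_{j-k}\Rightarrow s_j .$$
A *tiling* is a map $\varphi$ from $\mathbb Z^2$ to the tiles with $\varphi(a,b)\to\varphi(a+1,b)$ and $\varphi(a,b)\Rightarrow\varphi(a,b+1)$ for all $a,b$.

**Lemma 2.** *Let $L\in\mathrm{PSPACE}$. From a word $x$ one can compute in polynomial time a tile system, with layer sizes bounded by a constant depending only on $L$, such that the following hold.*

1. *If $x\notin L$, then the run is infinite.*
2. *If $x\in L$, then there is no tiling. Moreover, the run is finite, and its first missing index is congruent to $k$ modulo $p$.*
3. *Each of the layers $V_{p-10},\dots,V_{p-1}$ has exactly one tile.*
4. *No tile $u$ satisfies $u\to s_0$, and the start word is the only $\to$-path with $k$ arcs that begins at $s_0$.*

*Proof.* Let $A$ be a deterministic one-tape machine that decides $L$ in polynomial space.

*A restarting machine.* We define a machine $B$ on cells $3,\dots,q$, where $q$ is linear in $|x|$ plus the space bound of $A$. It has three tracks: a read-only track with $x$ and end markers, a work track, and a binary counter with more values than $A$ has configurations. It repeats the following round.

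- Increase the counter, wrapping around at its maximum.
- If the counter is zero, write the initial configuration of $A$ on the work track.
- Perform one step of $A$ on the work track, leaving halting configurations unchanged.
- If the work track shows the accepting state of $A$, go to cell 3 and halt in an accepting state.

Each instruction is implemented by a fixed number of sweeps, which end regardless of the contents of the writable tracks. The machine starts at the beginning of a round, with the counter at its maximum.

If $x\notin L$, then $B$ runs forever from this start. If $x\in L$, then $B$ accepts from this start. In that case $B$ also halts from *every* configuration: unless it halts earlier, it resets the work track and then completes the computation of $A$ before the next reset.

*Local rules.* Put $p=q+12$ and index the cells by $\mathbb Z_p$. Cells outside $\{3,\dots,q\}$ have the single symbol $\#$. A symbol of any other cell consists of its track entries, with the correct read-only entry, and a mark. The mark is a state of $B$, or $\triangleright$ if the head is to the right, or $\triangleleft$ if the head is to the left.

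Whether the marks have the form $\triangleright^*\,\text{state}\,\triangleleft^*$ can be checked on adjacent cells. Let $g_j$ compute the next symbol of cell $j$ from the symbols of cells $j-1,j,j+1$. For $3\le j\le q$, we leave $g_j$ undefined if this check fails on these cells, or if the head is on cell $j$ and has no legal move. For the other cells, $g_j$ is constantly $\#$. Thus, if all $g_j$ are defined on a word, then the word is a configuration and the $g_j$ compute its successor.

*The tiles.* A tile in $V_j$ is an assignment of symbols to the five cells $j-1,\dots,j+3$. For tiles in consecutive layers, let $u\to v$ if they agree on their common cells.

For $t\in V_{j+3}$ and $v\in V_j$, let $t\Rightarrow v$ if the symbol of $v$ on cell $j+3$ is the value of $g_{j+3}$ on the symbols of $t$. We make one exception: a tile of $V_0$ that shows the accepting state of $B$ on cell 3 permits nothing.

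The start word consists of the first $k+1$ windows of the initial configuration of $B$. The uniqueness condition of Definition 1 and statement 3 hold by construction.

By induction, $s_{bp+j}$ is the $j$-th window of the configuration after $b$ steps, for $0\le j<p$, as long as the run lasts. The run stops only if some configuration $b$ is accepting, and then the first missing index is $bp+k$. This proves statement 1 and the second part of statement 2.

Now let $\varphi$ be a tiling. After a translation, $\varphi(a,b)\in V_{a-3b}$. For each $b$, the tiles $\varphi(3b+j,b)$ with $0\le j<p$ are the windows of one word $c_b$. For $3\le j\le q$, the relation $\varphi(3b+j,b)\Rightarrow\varphi(3b+j,b+1)$ gives
$$c_{b+1}(j)=g_j\big(c_b(j-1),c_b(j),c_b(j+1)\big).$$
Hence $c_0,c_1,\dots$ is an infinite computation of $B$, and so $x\notin L$.

Finally, to obtain statement 4, replace $s_0,\dots,s_{p-11}$ in the start word by fresh copies. The only arcs at the copies are those of the start word. Each copy permits what its original permits, and nothing permits a copy. The rest of the run is unchanged, and no copy can occur in a tiling. ∎

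### 3.2 The worm profile

Given a tile system, we create a man $m_v$ and a woman $w_v$ for each tile $v$. The *span* of a couple $\{m_u,w_v\}$ is the layer of $v$ minus the layer of $u$, modulo $p$. The following couples are acceptable.

| Name | Couple | Condition | Span |
|---|---|---|---|
| home | $\{m_v,w_v\}$ | none | 0 |
| link | $\{m_u,w_v\}$ | $u\to v$ | 1 |
| short bridge | $\{m_v,w_t\}$ | $t\Rightarrow v$ | 3 |
| long bridge | $\{m_u,w_t\}$ | $u\in V_j$, $t\in V_{j+4}$ | 4 |

Agents rank their partners by span:
$$\text{men:}\quad 0\succ1\succ4\succ3,\qquad\qquad\text{women:}\quad 1\succ0\succ3\succ4 .$$
Among partners of equal span, they prefer smaller numbers. We call this the *worm profile*.

**Lemma 3.** *In any set of disjoint acceptable couples, the possible swaps are exactly the following.*

- ***Write*** *(a swap by two women). A long bridge $\{m_u,w_t\}$ and a home $\{m_v,w_v\}$, with $u\to v$ and $t\Rightarrow v$, become $\{m_v,w_t\}$ and $\{m_u,w_v\}$.*
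- ***Erase*** *(a swap by two men). A short bridge $\{m_v,w_t\}$ and a link $\{m_t,w_{t'}\}$ become $\{m_v,w_{t'}\}$ and $\{m_t,w_t\}$.*

*Proof.* In each of these moves, both swapping agents gain.

Conversely, a swap preserves the sum of the two spans modulo $p$. Since this sum is at most $8<p$, the two changes of span add up to zero. They cannot both be zero, because then each agent would receive a partner with a smaller number.

The only improvement that increases a woman's span is from 0 to 1. Her only improvement that decreases it by exactly one is from 4 to 3. Together these form a write. For men, the corresponding changes are from 3 to 4 and from 1 to 0, which form an erase. ∎

For a segment $s_i,\dots,s_j$ of the run with $j-i\in\{k-1,k\}$, let $M[i,j]$ consist of

- the links $\{m_{s_r},w_{s_{r+1}}\}$ for $i\le r<j$,
- the bridge $\{m_{s_j},w_{s_i}\}$, and
- the homes of all other tiles.

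This is a matching, because the tiles of the segment lie in distinct layers. By Lemma 3, the only swap sequence from $M_0:=M[0,k]$ is
$$M[0,k],\ M[1,k],\ M[1,k+1],\ M[2,k+1],\ M[2,k+2],\ \dots \tag{1}$$
It stops at $M[i,i+k-1]$ exactly if $s_{i+k}$ is the first missing tile of the run.

The next lemma controls all other matchings, however many bridges they contain.

**Lemma 4.** *If a nonempty sequence of swaps leads from some set of disjoint acceptable couples back to itself, then the tile system has a tiling.*

*Proof.* Repeat the sequence infinitely often, both forwards and backwards in time. By Lemma 3, every change of partner advances an agent's span by one position in a fixed cyclic order:
$$\text{men:}\quad 0,3,4,1,0,\dots\qquad\qquad\text{women:}\quad 0,1,4,3,0,\dots$$
By periodicity, an agent who ever changes partner passes through this whole cycle again and again.

A *visit* of a tile $v$ is the time interval from a write that dissolves the home of $v$ to the next erase that restores it. For such a visit $\alpha$, we write $v(\alpha)$, $m_\alpha$ and $w_\alpha$ for the tile and its two agents. During $\alpha$, each of $m_\alpha$ and $w_\alpha$ belongs to exactly one couple of each span $1$, $3$ and $4$. The other agent of such a couple is also in a visit, and it is the same visit for as long as the couple lasts.

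Let $\sigma(\alpha)$, $\tau(\alpha)$ and $\rho(\alpha)$ be the visits of the women who are matched with $m_\alpha$ during $\alpha$ at spans $1$, $3$ and $4$, respectively. All three maps are bijections on the set of visits, because the woman of each visit has exactly one couple of each of these spans.

Consider the erase that ends the short bridge of $m_\alpha$. It uses the couples $\{m_\alpha,w_{\tau\alpha}\}$ and $\{m_{\tau\alpha},w_{\sigma\tau\alpha}\}$, and it creates the long bridge $\{m_\alpha,w_{\sigma\tau\alpha}\}$. Hence $\rho=\sigma\tau$.

Next, consider the write that ends the long bridge $\{m_\alpha,w_{\rho\alpha}\}$. It creates the link $\{m_\alpha,w_{\sigma\alpha}\}$ and the short bridge $\{m_{\sigma\alpha},w_{\rho\alpha}\}$. Hence $\rho=\tau\sigma$.

So $\sigma$ and $\tau$ commute. Acceptability gives $v(\alpha)\to v(\sigma\alpha)$ and $v(\tau\alpha)\Rightarrow v(\alpha)$. Therefore, for any visit $\alpha$, the map
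$$\varphi(a,b)=v(\sigma^a\tau^{-b}\alpha)$$
is a tiling. ∎

**Theorem 1.** *Let $L\in\mathrm{PSPACE}$. From a word $x$ one can compute in polynomial time a profile, with list lengths bounded by a constant depending only on $L$, and a matching $M_0$ such that the following hold.*

1. *If $x\in L$, then every sequence of swaps from every matching is finite.*
2. *If $x\notin L$, then no exchange-stable matching can be reached from $M_0$ by swaps.*
3. *Every matching reachable from $M_0$ by swaps has at most one exchange-blocking pair.*

*The three statements also hold for the completion and for the roommates completion.*

*Proof.* Take the worm profile of the system from Lemma 2. Statements 2 and 3 follow from (1). An infinite sequence of swaps repeats a matching, so statement 1 follows from Lemma 4.

By Lemma 1, sequence (1) is unchanged in either completion. Also, the bad couples stay fixed in any cyclic sequence. After discarding them, Lemma 4 applies again. ∎

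**Corollary 1.** *Swap Path, Universal Swap Path and Swap Convergence are PSPACE-complete. This holds for complete preferences, for lists of bounded length, and for roommates. Moreover, for infinitely many $n$ there is a complete profile in which all swap sequences terminate, but some matching needs $2^{\Omega(n)}$ swaps to become exchange-stable.*

*Proof.* Completeness follows from Theorem 1 and Observation 1. For the last statement, let $A$ count to $2^{|x|}$ in linear space and then accept. Then $n=O(p)=O(|x|)$, and sequence (1) has at least $2^{|x|}$ terms. ∎

By statement 3 of Theorem 1, these lower bounds apply to every deterministic or random rule for choosing the next swap.

## 4 Paths to Coalitional Exchange-Stability

A profile is *globally ranked* [1] if the couples can be given real scores such that each agent prefers one partner to another exactly if that couple has the higher score. Let $D(\mathcal P)$ be the digraph on the couples that has an arc from $e$ to $f$ whenever a common agent of $e$ and $f$ prefers $f$. By topological sorting, $\mathcal P$ is globally ranked if and only if $D(\mathcal P)$ is acyclic; see [1, 14].

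For trades, this familiar sufficient condition for convergence is also necessary.

**Theorem 2.** *In a complete profile, every sequence of trades is finite if and only if the profile is globally ranked. Hence Trade Convergence is polynomial-time solvable for complete preferences.*

*Proof.* In a globally ranked profile, every trade increases the total score.

Otherwise, take a shortest cycle in $D(\mathcal P)$. Suppose that the same agent $x$ is responsible for two of its arcs, $(e,f)$ and $(e',f')$. Then $x$ prefers $f'$ to $e$, or prefers $f$ to $e'$. Either case gives a shorter cycle.

So the responsible agents are distinct. They form a cycle that alternates between men and women, on which everyone prefers the successor to the predecessor. All its men prefer one of its two perfect matchings, and all its women prefer the other. Match the remaining agents arbitrarily. Then the two sides can trade back and forth forever. ∎

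The other two problems remain hard. The idea is that coalitions can abandon and restart the computation of the worm, but cannot falsify it.

**Theorem 3.** *Trade Path and Universal Trade Path are PSPACE-complete, even for complete preferences.*

*Proof.* Take the worm profile of the system from Lemma 2. Let $a=s_k$ be the only tile of $V_k$, and let $Z$ be the set of tiles in $V_0$ that do not permit $a$. We make the following changes and then take the completion.

- Woman $w_{s_0}$ moves $m_a$ to the top of her list. We call $\{m_a,w_{s_0}\}$ the *start bridge*.
- A new woman $w^*$ has the list $m_a\succ m^*$, and $m_a$ puts her at the top of his list.
- The new man $m^*$ ranks $w^*$ first, followed by the women $w_z$ with $z\in Z$ in increasing order of their numbers. Each such $w_z$ ranks him directly below $m_z$.

We regard $\{m^*,w^*\}$ as a home. Let $H$ be the matching of all homes. From $H$, the women $w_{s_0},\dots,w_{s_k}$ can trade to $M_0$.

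**Claim 1.** *If $x\notin L$, then $M_0$ cannot reach a coalitional exchange-stable matching by trades.*

*Proof.* Let $\mathcal I$ contain the matchings of (1), extended by $\{m^*,w^*\}$, and all matchings that consist only of homes and links. Each of them admits a trade. Indeed, sequence (1) is infinite, $H$ admits the trade above, and in any other matching of homes and links the men can trade back to their homes. It thus suffices to show that $\mathcal I$ is closed under trades.

No trade from $\mathcal I$ separates $m^*$ and $w^*$. Man $m^*$ has his first choice. Another woman wants him only if her tile is in $Z$ and she is in a bridge, and no tile of $Z$ occurs in the infinite run.

*Trades by men.* Men at home do not take part, and men in links do not move to bridges. So it remains to consider a matching $M[i,j]$.

Only the women $w_{s_i},\dots,w_{s_j}$ can be traded, and they lie in distinct layers. Hence every member in a link goes home. These men cannot form a coalition alone, so $m_{s_j}$ is a member. If he moves to a link or a home, then no bridge remains. Otherwise he moves from span 3 to span 4, and the trade is the erase in (1).

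*Trades by women.* A woman outside a bridge can move into a bridge only if it is the start bridge.

Suppose first that the resulting matching has the start bridge as its only bridge. View it as a permutation of the tiles. By Lemma 2(4), the cycle through the start bridge follows the start word. Any other nontrivial cycle would consist of links and would therefore also pass through $a$. So the result is $M_0$.

The only remaining case is that the trade starts from some $M[i,j]$ with $i\ge1$ and leaves $w_{s_i}$ in a bridge. The possible changes of span are:

- $0$ or $-1$ for $w_{s_i}$;
- $0$ from a link to a link;
- $+1$ from a home to a link;
- $+3$ for $w_{s_0}$, whose partner changes from layer $0$ to layer $p-3$.

The men in links occupy at least $p-4$ layers. So for some $\ell\in\{p-10,\dots,p-4\}$, the only man of layer $\ell$ is in a link. By Lemma 2(3), he is his partner's first choice, so he is not traded.

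Following the traded men around the coalition thus gives a closed walk on $\mathbb Z_p$ that neither visits nor jumps over $\ell$. Consequently, the changes of span add up to zero as integers. They are not all zero, since the members cannot all receive men with smaller numbers.

Hence $w_{s_i}$ has change $-1$, exactly one woman has change $+1$, and any further members are in links. All traded men then lie in layers $j$ and $j+1$, where no man is in a link. So there are no further members, and the trade is the write in (1). ◇

**Claim 2.** *If $x\in L$, then every matching can reach a coalitional exchange-stable matching by trades.*

*Proof.* We first reach a matching that contains $\{m_a,w^*\}$. If this couple is absent, then every man who is not at home prefers his home. So the men can trade to $H$, and the women can then trade to $M_0$.

Follow (1) to its end $M[i,i+k-1]$. By Lemma 2(2) and (3), we have $s_i\in Z$ and $s_{i+k-1}\to a$. Now three women trade: $w_{s_i}$ takes $m^*$, $w^*$ takes $m_a$, and $w_a$ takes $m_{s_{i+k-1}}$.

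The agents $m_a$ and $w^*$ are each other's first choice, so no further trade involves them. By Theorem 2, it suffices to show that the profile without them is globally ranked.

A remaining man in layer $k+h$, with $1\le h\le p-1$, has *height* $h$. We assign a pair of integers to each couple according to the height $h$ of its man.

| Couple | Pair |
|---|---|
| home | $(2,\,-2h)$ |
| link | $(2,\,-2h-1)$ |
| short bridge | $(1,\,2h)$ |
| long bridge | $(1,\,2h+1)$ |
| $\{m^*,w_z\}$ with $z\in Z$ | $(1,\,2p)$ |
| bad | $(0,0)$ |

Order the couples lexicographically by these pairs, breaking ties in favor of the smaller sum of agent numbers. This order agrees with every man's list.

For a woman who has both kinds of partners, the link partners are one height below the home partner. Likewise, her long-bridge partners are one height below her short-bridge partners. The start bridge has disappeared together with $m_a$. So the order also agrees with every woman's list. ◇

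The two claims and Observation 1 prove the theorem. ∎

## 5 Hardness for Preferences on a Line

A complete profile is *1-Euclidean* if every agent has a *position* and an *ideal point* on the real line, and ranks the other side by the distance of their positions from this ideal point. The lists of each side are then single-peaked and single-crossing. An agent's ideal point need not be the agent's own position. If the two always coincide, then the profile is globally ranked and all swap sequences terminate.

**Theorem 4.** *Swap Path is PSPACE-complete even for complete and strict 1-Euclidean preferences with at most three distinct lists on each side.*

We represent each variable of a reconfiguration problem by a token that circulates through a loop of locks. The restricted preferences allow some unintended swaps. We arrange that each harmful one leaves behind a copy of Example 1 that can never be stopped.

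### 5.1 Conflict systems

A *conflict system* has variables with domain $\{0,1,2\}$ and a set of *conflicts*. Each conflict forbids a pair of assignments $X=a$ and $Y=b$ to two different variables. A *configuration* is an assignment that violates no conflict. A *step* leads from one configuration to another by changing a single variable from 0 to a nonzero value or back.

**Lemma 5.** *Let a conflict system be given with configurations $S,T$ and a variable $G$, where $S(G)=1$, $T(G)=0$, and $T$ never takes the value 1. It is PSPACE-hard to distinguish the case that $T$ is reachable from $S$ from the case that no configuration with $G=0$ is reachable from $S$.*

*Proof.* Given a 3-CNF formula and two satisfying assignments $s$ and $t$, it is PSPACE-complete to decide whether single-variable flips lead from $s$ to $t$ through satisfying assignments [9]. We may assume that no clause contains complementary literals.

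Keep the variables of the formula, reading 0 as false and both nonzero values as true. For each clause $\ell_1\vee\ell_2\vee\ell_3$, add variables $X,Y$ and forbid $X=Y=0$. Further conflicts express that

- $X=1$ requires $\ell_1$, and $X=2$ requires $\ell_2$;
- $Y=1$ requires $\ell_3$, and $Y=2$ requires $\ell_1$.

Thus every configuration satisfies the formula. The states $(X,Y)=(1,0),(2,0),(0,1)$ require only $\ell_1,\ell_2,\ell_3$, respectively. Any two of them are joined by steps that require only their two literals:
$$(1,0),(1,1),(0,1);\qquad (2,0),(2,1),(0,1);\qquad (1,0),(1,2),(0,2),(2,2),(2,0).$$
So a flip can be simulated by first moving each clause to a literal that stays true.

Finally, let $G=0$ conflict with every value of a formula variable that disagrees with $t$. Let $S$ and $T$ encode $s$ and $t$, using the value 2 for true and one of the three states above for each clause. Exchange the names of the values 1 and 2 of a clause variable if necessary, so that $T$ avoids the value 1. ∎

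### 5.2 Pools, channels and wires

We use the ideal points $-5$, $0$ and $5$, written $-$, $0$ and $+$. The agents are partitioned into numbered *pools*, each consisting only of men or only of women. An agent of pool $i$ has an *offset* $z\in[0,20]$. The agent is either *left*, at position $-(100i+z)$, or *right*, at position $100i+z$.

Everyone ranks different pools in the same order. Everyone also agrees on two left agents, or two right agents, of one pool. So a swap always exchanges a left and a right agent of one pool between their partners. We say that it takes place *in* that pool.

We view each couple as a *channel* that joins two pools and *occupies* one agent in each. A swap lets two channels exchange the agents they occupy in one pool. The *level* of a channel at a pool is the ideal point of the agent it occupies in its other pool.

For left and right agents of one pool with offsets $x$ and $y$, an agent prefers the right one exactly if the ideal point exceeds $\theta=(y-x)/2$. We avoid $\theta\in\{-5,0,5\}$, so all preferences are strict. Only two kinds of pairs allow a swap.

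| Pair | Required level on the left agent | Required level on the right agent |
|---|---|---|
| *high edge*: $0<\theta<5$ | $+$ | $0$ or $-$ |
| *low edge*: $-5<\theta<0$ | $0$ or $+$ | $-$ |

*The repeaters.* A *repeater* is a pool with one left and one right agent, forming a high or a low edge. Their ideal points differ. The larger one belongs to the right agent in a men's pool, and to the left agent in a women's pool.

*The gates.* A *gate* is a *merger*, which is a pool of three men, or a *splitter*, which is a pool of five women.

| Agent | $g_0$ | $g_1$ | $g_2$ | $g_3$ | $g_4$ |
|---|---|---|---|---|---|
| Side, offset | right, 14 | left, 6 | left, 20 | right, 8 | left, 0 |
| Ideal point in a merger | $+$ | $-$ | $0$ | absent | absent |
| Ideal point in a splitter | $-$ | $0$ | $+$ | $0$ | $+$ |

The high edges are $g_1g_0$, $g_1g_3$ and $g_4g_3$. The only low edge is $g_2g_0$.

Three channels $e,q_1,q_2$ occupy $g_0,g_1,g_2$. In *state* 0 they do so in this order. State $i\in\{1,2\}$ arises from state 0 by exchanging $e$ and $q_i$.

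*The alarms.* In each splitter, two *alarm channels* join $g_3$ and $g_4$ to a private men's repeater with a high edge and ideal points $0$ and $+$. These four agents behave as in Example 1. Initially, $g_3$ is matched with the left man.

*The wires.* A *wire* leads from one gate to another through at least four repeaters, alternating between men's and women's pools. A repeater next to a splitter has a low edge, and a repeater next to a merger has a high edge. Its ideal points depend on the channel that it shares with the gate:
$$q_1\colon\{0,+\};\qquad q_2\text{ of a splitter}\colon\{-,0\};\qquad q_2\text{ of a merger, or }e\colon\{-,+\}.$$
The inner repeaters have ideal points $-$ and $+$. We choose their edges so that, in every repeater, $\theta$ lies between the two ideal points of each neighboring repeater.

A channel of a wire *points to* its men's pool if its two agents are both left or both right. Otherwise it points to its women's pool. The tables give the following facts for channels that do not occupy $g_3$ or $g_4$.

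- **(F1)** A swap in a repeater of a wire is possible exactly if both channels point to the repeater. The swap reverses both.
- **(F2)** A channel of a wire points to a gate exactly if it is on $g_1$ or $g_2$ with the larger of its two possible levels, or on $g_0$ with the smaller one.

A channel that points forwards along its wire is a *token*. By (F1), a single token travels forwards along the wire, and a wire without tokens admits no swap in its repeaters.

A wire can be initialized with no token, or with one token on its second channel, for any prescribed states of its two gates. Indeed, the required directions determine the occupied agents one repeater after another. If the last channel then has the wrong direction, insert two more inner repeaters, which reverses it.

### 5.3 Forks, joins and locks

We use three gadgets. Wires lead into their *entrances* and out of their *exits*.

- A *fork* is a splitter with entrance $e$ and exits $q_1,q_2$.
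- A *join* is a merger with entrances $q_1,q_2$ and exit $e$.
- A *lock* consists of a merger and a splitter that share the channel $e$. Its *tunnel* $i\in\{1,2\}$ has the merger's $q_{3-i}$ as entrance and the splitter's $q_i$ as exit.

The state of a lock is the pair of indices of the agents occupied by $e$, with the merger first. The lock is *free* in state $(0,0)$ and *held through tunnel $i$* in state $(3-i,i)$.

Three kinds of swaps receive names.

- A *seal* is a swap along the edge $g_1g_3$ of a splitter.
- A *fault* is a swap of $q_1$ and $q_2$ in a splitter, or a swap that brings a lock into state $(1,1)$.
- A *collision* is a swap of $q_1$ and $q_2$ in a merger.

**Lemma 6.** *Suppose that no fault has occurred so far, and that each fork, join and tunnel has always had at most one token in total on its entrances, on its exits and inside it.*

1. *A token can pass a fork in state 0 to either exit $q_i$, which sets the state to $i$. In state $i\ne0$, it can pass only to $q_i$, which resets the state to 0. A token can pass a join from $q_i$ in the states 0 and $i$, which exchanges these two states.*
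2. *A token can pass tunnel $i$ of a lock exactly if the lock is free or held through tunnel $i$. Passing exchanges these two states.*
3. *Seals and collisions are the only exceptions to statements 1 and 2 apart from faults. They may delete tokens and close passages, but they create no tokens and open no passages.*
4. *An unsealed splitter always has an available alarm swap. If a fault occurs next, then its splitter stays unsealed forever.*
5. *A gadget without tokens admits no swap if it is a join, or its splitter was sealed using $q_1$, or it is a fork that was sealed using $e$.*

*Proof.* By (F2), channel $q_i$ has the level required for the edge $g_ig_0$ exactly if it points to the gate. The same holds for the channel $e$ of a fork or join. An entrance points to its gate exactly if it carries a token, and an exit does so exactly if it carries none. This proves statement 1.

For a lock, the following table lists all swaps that involve $e$. It proves statement 2.

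| State | Levels of $e$ at merger, splitter | Swaps involving $e$ |
|---|---|---|
| $(0,0)$ | $-,\ +$ | enter tunnel 1, giving $(2,0)$; enter tunnel 2, giving $(1,0)$ |
| $(2,0)$ | $-,\ 0$ | leave tunnel 1, giving $(2,1)$ |
| $(2,1)$ | $0,\ 0$ | enter tunnel 1, giving $(0,1)$ |
| $(0,1)$ | $0,\ +$ | leave tunnel 1, giving $(0,0)$; a seal; a fault |
| $(1,0)$ | $-,\ -$ | leave tunnel 2, giving $(1,2)$; a fault |
| $(1,2)$ | $+,\ -$ | enter tunnel 2, giving $(0,2)$ |
| $(0,2)$ | $+,\ +$ | leave tunnel 2, giving $(0,0)$ |

The swaps that do not involve $e$ are alarm swaps, seals, and swaps of $q_1$ with $q_2$. The last kind is possible only in state 2 of the gate, since $q_1$ never has level $-$.

*Collisions.* A collision needs tokens on both entrances. So it happens only in a lock in state $(2,1)$. It deletes both tokens and leaves $e$ in place. Channel $e$ could later leave $g_2$ only after the collision had been undone, which would again consume two tokens and restore the previous arrangement.

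*Seals.* Before a seal, the two alarm channels occupy $g_3$ and $g_4$, so an alarm swap is available. A seal moves the alarm channel of the left man to $g_1$. At both of its pools, this channel then has level 0 and occupies a left agent with only high edges. So it never moves again. In particular, no fault can follow in this gadget, since a fault puts $q_2$ or $e$ on $g_1$ of the splitter or finds $e$ there.

The other channel of the seal has level $+$ and moves from $g_1$ to $g_3$. These two agents have the same ideal point. If this channel belongs to a wire, then nothing changes for its repeater, where it remains unable to swap. Hence it keeps level $+$ and stays on $g_3$, and the alarm stops.

If the sealed channel is $q_1$, then this exit is closed and the edge $g_2g_0$ works as before. If it is $e$, then $q_1$ stays on $g_0$ forever, and no token leaves the splitter again. In a lock, $e$ may still move afterwards, but an entrance of the merger can swap only by consuming a token. This proves statements 3 and 5.

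*Faults.* After a fault of the first kind, $q_2$ occupies $g_1$ in the splitter, and its level is never $+$. After a fault of the second kind, $e$ occupies $g_1$ in both gates, with levels $0$ and $-$, so neither end can be the first to move. In both cases, $g_1$ is occupied by the same channel forever, whatever happens elsewhere. This proves statement 4. ∎

### 5.4 Proof of Theorem 4

We reduce from the problem in Lemma 5.

*The loops.* For each variable $X$, we connect the following parts by wires, in this cyclic order:

1. a *brake*, which is a fork whose two exits lead directly to the corresponding entrances of a join;
2. a first group of tunnels for the value 0;
3. the *main fork*, whose exit $q_a$ leads through a group of tunnels for the value $a\in\{1,2\}$ to entrance $q_a$ of the *main join*;
4. a second group of tunnels for the value 0.

The loop has one token. It starts on the second channel of the wire into the brake. A *round* takes it back to this place.

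*The locks.* For each conflict between $X=a$ and $Y=b$, each group of $X=a$ shares one lock with each group of $Y=b$. One tunnel of this lock lies in each of the two groups. At most one of the two values occurs in $T$. If one does, then its group gets tunnel 2.

*The initial matching.* The main fork and the main join of $X$ are in state $S(X)$. Each loop holds exactly the locks in the groups of its value under $S$. This is possible because $S$ violates no conflict.

Both gates of the brake of $X$ are in state 1 if $S(X)$ and $T(X)$ are both zero or both nonzero. Otherwise they are in state 0.

The construction takes polynomial time. The channels form a perfect matching, and there are only three ideal points.

*Suppose that $T$ is reachable from $S$.* Simulate each step by one round of the corresponding token, always using exit $q_1$ of the brake. The round releases the locks of the old value and acquires those of the new value. The latter are free, because the new assignment violates no conflict.

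At the end, every brake is in state 1, by the parity of the number of rounds. Every other splitter is in state 0 or 2, by the choice of $T$ and of the tunnels. So its channel $q_1$ occupies $g_1$ with level $+$, and we use it to seal the splitter.

Now move each token to the fork of its brake. There, $e$ occupies $g_1$ with level $+$, and we use it to seal the fork, which deletes the token. By (F1) and Lemma 6(5), the resulting matching is exchange-stable.

*Conversely, suppose that some swap sequence reaches an exchange-stable matching.* By induction, each loop carries at most one token until the first fault, so Lemma 6 applies. By its statement 4, the sequence contains no fault and seals every splitter.

We assign a value to each variable at all times, starting from $S$.

- In a round that begins with value 0, the value changes to $a$ when the token leaves the main join after taking branch $a$. At this moment, the loop holds the group of $a$ and still holds the second group of 0.
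- In a round that begins with value $a\ne0$, the value changes to 0 when the token arrives at the main fork. At this moment, the loop holds the first group of 0 and still holds the group of $a$. The fork then forces branch $a$. The loop acquires the second group of 0 before it releases the first one in the next round.

Thus each loop always holds a complete group of its current value. This remains true if its token is blocked or deleted. Since no lock is held through both tunnels, the values always form a configuration, and they change only by steps.

The main fork of $G$ starts in state 1. Until a token arrives there, its channel $e$ occupies $g_1$ with level $-$, so the fork cannot be sealed. Since it is eventually sealed, a configuration with $G=0$ is reachable from $S$. Together with Observation 1, this proves the theorem. ∎

## 6 Conclusion

Paths to exchange-stability can be exponentially long, and deciding whether they exist is PSPACE-complete even on a line. For complete preferences, guaranteed convergence is equivalent to a global ranking when all coalitions may trade, but is PSPACE-complete to recognize when only pairs may swap.

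Some boundaries remain open. If one side has a single common list, then that side never swaps, and every sequence ends within $n^2$ swaps. Theorem 4 therefore leaves the case of two lists per side. We also do not know the smallest list length for which Corollary 1 holds, or the complexity of Universal Swap Path and Swap Convergence for single-peaked preferences.
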